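\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\w}{\mathbf w}
\newcommand{\bb}{\mathbf b}
\newcommand{\bj}{\mathbf j}
\newcommand{\F}{\mathbf F}
\newcommand{\B}{\mathbf B}
\newcommand{\W}{\mathbf W}
\newcommand{\br}{\mathbf r}
\newcommand{\bh}{\mathbf h}
\newcommand{\bd}{\mathbf d}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bbeta}{\boldsymbol\beta}
\newcommand{\bi}{\boldsymbol\iota}
\newcommand{\bPsi}{\boldsymbol\Psi}
\newcommand{\bGa}{\boldsymbol\Gamma}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\ve}{\varepsilon}
\newcommand{\erfc}{\operatorname{erfc}}

\begin{document}
\title{Optimal convergence rates and boundary layer profiles for plane magnetohydrodynamics flows with vanishing shear viscosity}
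\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study plane magnetohydrodynamics flows between two walls, with large $H^1$ data and a heat conductivity satisfying
$$
\kappa(\rho,\theta)\geq k(\theta)>0,\qquad \int_1^\infty\frac{d\theta}{\theta^2k(\theta)}<\infty .
$$
This allows $\kappa\geq\kappa_1\theta^q$ for every $q>-1$. We construct global strong solutions with bounds independent of the shear viscosity $\mu$. As $\mu\to0$, the longitudinal velocity, the magnetic field and the temperature converge uniformly at the rate $\sqrt\mu$. The density, and the transverse velocity minus an explicit layer profile, converge at this rate in $L^2$, and uniformly if their initial values are Lipschitz. The rate is optimal. When a layer is present, $\delta(\mu)$ is a boundary layer thickness if and only if $\delta(\mu)/\sqrt\mu\to\infty$.
\end{abstract}

\section{Introduction}
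Plane magnetohydrodynamics (MHD) describes a viscous conducting gas whose state depends on one space variable and whose longitudinal magnetic field is constant. For a perfect gas with unit specific heat the equations are
\begin{equation}\label{mhd}
\begin{split}
&\rho_t+(\rho u)_x=0,\\
&(\rho u)_t+\big(\rho u^2+p+\tfrac12|\bb|^2\big)_x=\lambda u_{xx},\\
&(\rho\w)_t+(\rho u\w-\bb)_x=\mu\w_{xx},\\
&\bb_t+(u\bb-\w)_x=\nu\bb_{xx},\\
&(\rho\theta)_t+(\rho u\theta)_x-(\kappa\theta_x)_x+pu_x=\lambda u_x^2+\mu|\w_x|^2+\nu|\bb_x|^2 .
\end{split}
\end{equation}
The unknowns are the density $\rho$, the longitudinal velocity $u$, the transverse velocity $\w\in\mathbb R^2$, the transverse magnetic field $\bb\in\mathbb R^2$ and the temperature $\theta$. The pressure is $p=\gamma\rho\theta$. The constants $\gamma,\lambda,\nu$ are positive and fixed, and $\mu\in(0,1]$ is the shear viscosity.

Let $\Omega=(0,1)$ and $Q_T=\Omega\times(0,T)$, with $T>0$ arbitrary. We impose
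\begin{equation}\label{ibc}
\begin{split}
&(\rho,u,\w,\bb,\theta)|_{t=0}=(\rho_0,u_0,\w_0,\bb_0,\theta_0),\qquad (u,\bb,\theta_x)|_{x=0,1}=0,\\
&\w(0,t)=\w^-(t),\qquad \w(1,t)=\w^+(t).
\end{split}
\end{equation}
By the \emph{limit problem} we mean \eqref{mhd}--\eqref{ibc} with $\mu=0$ and without the boundary condition on $\w$. The loss of this condition is what produces a boundary layer.

We assume that the heat conductivity $\kappa=\kappa(\rho,\theta)$ is $C^2$ on $(0,\infty)^2$, and that for each $K>0$ there is a continuous function $k:(0,\infty)\to(0,\infty)$ with
\begin{equation}\label{kappa}
\kappa(\rho,\theta)\geq k(\theta)\quad\text{for }\rho\leq K,\qquad \int_1^\infty\frac{d\theta}{\theta^2k(\theta)}<\infty .
\end{equation}
No upper bound is required. Examples are $\kappa\geq\kappa_1\theta^q$ with any $q>-1$, $\kappa\geq\kappa_1/\rho$, and $\kappa=\theta^{-1}\ln^2(2+\theta)$.

For fixed $\mu$, the large data theory goes back to Kazhikhov and Shelukhin \cite{KS} in the absence of a magnetic field, and to Kazhikhov \cite{K} for MHD with constant coefficients. Conductivities comparable to $1+\theta^q$ were treated in \cite{CW,Wang} for $q\geq2$ and in \cite{FHL} for $q>0$. Nonnegative powers of $\theta$ were treated in \cite{HSS,LiLiu}, and the Cauchy problem with $\kappa=0$ in \cite{LL}.

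The limit $\mu\to0$ was justified for weak solutions by Fan, Jiang and Nakamura \cite{FJN}. Zhou, Qin and Qu \cite{ZQQ} justified it for strong solutions when $\kappa\geq\kappa_1(1+\theta^q)$, $q>0$, and $u_0\in W^{2,m}$ for some $m>1$. They obtained the rate $\mu^{1/4}$ in $L^2$ and, for $\w_0=\bb_0=0$, the layer thickness $\mu^\alpha$, $\alpha<1/2$. Qin, Yang, Yao and Zhou \cite{QYYZ} extended this to $\kappa\geq\kappa_1\theta^q$, $q>0$, with the same rate. They also showed, for general $\w_0$ and $\bb_0$, that $\delta(\mu)/\sqrt\mu\to\infty$ is sufficient for $\delta$ to be a layer thickness. For constant $\kappa$, Ye and Zhang \cite{YZ2} obtained convergence rates and studied the thickness and a boundary layer solution.

Layers of this type were analysed for cylindrically symmetric Navier--Stokes flows in \cite{FS,JZ}, and for isentropic plane MHD in \cite{YZ1}. The idea of reaching the rate $\sqrt\mu$ by subtracting a layer profile was carried out by Wen, Yang, Zhao and Zhu \cite{WYZZ} for cylindrically symmetric flows, and by Gao and Ye \cite{GY} for isentropic plane MHD. Lu \cite{Lu} justified a related expansion in Lagrangian coordinates.\footnote{The description of \cite{YZ2} follows its abstract; \cite{WYZZ} and \cite{GY} are quoted from memory. No result of these papers is used below.} Here we obtain this rate for the full system \eqref{mhd}, under \eqref{kappa} and with $H^1$ data, and prove matching lower bounds.

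Our assumptions on the data are
\begin{equation}\label{data}
\begin{split}
&(\rho_0,\w_0,\theta_0)\in H^1(\Omega),\quad (u_0,\bb_0)\in H_0^1(\Omega),\quad \min_{\overline\Omega}\rho_0>0,\quad\min_{\overline\Omega}\theta_0>0,\\
&\w^\pm\in H^1(0,T),\quad \w^-(0)=\w_0(0),\quad \w^+(0)=\w_0(1).
\end{split}
\end{equation}
Put $\omega(x)=\min\{x,1-x\}$. Let $\mathbb F$ be the class
$$
\mathbb F:\quad\left\{\begin{aligned}
&(\rho,u,\w,\bb,\theta)\in L^\infty(0,T;H^1(\Omega))\cap H^1(0,T;L^2(\Omega)),\\
&(u,\bb,\theta)\in L^2(0,T;H^2(\Omega)),\qquad \inf\rho>0,\quad\inf\theta>0 .
\end{aligned}\right.
$$
A strong solution is a solution in $\mathbb F$ which, if $\mu>0$, also has $\w_{xx}\in L^2(Q_T)$.

Given a strong solution $(\bar\rho,\bar u,\bar\w,\bar\bb,\bar\theta)$ of the limit problem, set
$$
\bar\rho_-=\bar\rho(0,\cdot),\quad\bar\rho_+=\bar\rho(1,\cdot),\quad \bd^-=\w^--\bar\w(0,\cdot),\quad \bd^+=\w^+-\bar\w(1,\cdot).
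$$
We shall see that $\bd^\pm\in H^1(0,T)$ and $\bd^\pm(0)=0$. The layer profiles solve
\begin{equation}\label{prandtl}
\W^\pm_t+\frac{\W^\pm}{\nu\bar\rho_\pm}=\bar\rho_\pm\W^\pm_{zz}\quad(z>0),\qquad \W^\pm(0,t)=\bd^\pm(t),\quad\W^\pm(z,0)=0 .
\end{equation}
With $\tau_\pm(t)=\int_0^t\bar\rho_\pm ds$ and $\Lambda_\pm(t)=\int_0^t(\nu\bar\rho_\pm)^{-1}ds$, they are
\begin{equation}\label{formula}
\W^\pm(z,t)=e^{-\Lambda_\pm(t)}\int_0^t\erfc\Big(\frac{z}{2\sqrt{\tau_\pm(t)-\tau_\pm(s)}}\Big)\big(e^{\Lambda_\pm}\bd^\pm\big)'(s)\,ds .
\end{equation}
Finally, let
$$
\cW(x,t)=\W^-\Big(\frac{\bar\rho_-(t)x}{\sqrt\mu},t\Big)+\W^+\Big(\frac{\bar\rho_+(t)(1-x)}{\sqrt\mu},t\Big).
$$

\begin{theorem}\label{main}
Assume \eqref{kappa} and \eqref{data}. The constants $C$ below do not depend on $\mu\in(0,1]$.

(i) Problem \eqref{mhd}--\eqref{ibc} has a unique strong solution, and
\begin{equation}\label{uniform}
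\begin{split}
&C^{-1}\leq\rho,\theta\leq C,\qquad \|(u,\w,\bb)\|_{L^\infty(Q_T)}+\|\w_x\|_{L^\infty(0,T;L^1)}\leq C,\\
&\|(\rho_t,\rho_x,u_x,\bb_x,\theta_x,\sqrt\omega\,\w_x)\|_{L^\infty(0,T;L^2)}\leq C,\\
&\|(u_t,\w_t,\bb_t,\theta_t,u_{xx},\theta_{xx},\sqrt\omega\,\bb_{xx})\|_{L^2(Q_T)}\leq C,\\
&\mu^{1/4}\|\w_x\|_{L^\infty(0,T;L^2)}+\mu^{3/4}\|\w_{xx}\|_{L^2(Q_T)}\leq C.
\end{split}
\end{equation}

(ii) The limit problem has a unique strong solution $(\bar\rho,\bar u,\bar\w,\bar\bb,\bar\theta)$. As $\mu\to0$, $(\rho,u,\bb,\theta)\to(\bar\rho,\bar u,\bar\bb,\bar\theta)$ in $C^\alpha(\overline Q_T)$ for $\alpha<1/4$, and $\w\to\bar\w$ in $L^r(Q_T)$ for $r<\infty$.

(iii) One has
\begin{equation}\label{rate}
\begin{split}
&\|(u-\bar u,\bb-\bar\bb,\theta-\bar\theta)\|_{L^\infty(Q_T)}+\|(\rho-\bar\rho,\w-\bar\w-\cW)\|_{L^\infty(0,T;L^2)}\\
&\qquad+\|(u_x-\bar u_x,\ \theta_x-\bar\theta_x,\ \nu(\bb_x-\bar\bb_x)+\cW)\|_{L^2(Q_T)}\leq C\sqrt\mu .
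\end{split}
\end{equation}
If $(\rho_0,\w_0)\in W^{1,m}(\Omega)$ with $2\leq m\leq\infty$, then
\begin{equation}\label{rateinf}
\|(\rho-\bar\rho,\w-\bar\w-\cW)\|_{L^\infty(Q_T)}\leq C\mu^{\frac12-\frac1{2m}} .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{data}, estimate \eqref{rateinf} always holds with $m=2$. For Lipschitz $\rho_0$ and $\w_0$ it gives the rate $\sqrt\mu$, with no further compatibility condition. To our knowledge, for conductivities that tend to zero at high temperature, the existence statement is new even for fixed $\mu$.
\end{remark}

\begin{remark}
We do not know whether the integral condition in \eqref{kappa} can be dropped; the case $\kappa=\theta^q$, $q\leq-1$, is not covered. Our proof bounds $\int_0^T\|\theta\|_{L^\infty}dt$ using only an $L^1$ bound on the initial temperature, and such an estimate has a natural limit. The source-type solution of $\theta_t=(\theta^q\theta_y)_y$, $q>-2$, has maximum $ct^{-1/(q+2)}$, which is integrable at $t=0$ only for $q>-1$.
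\end{remark}

We outline the proof, which is carried out in mass coordinates. The first point is the lower bound on the density. We estimate $\lambda(\ln\rho)_y+u$ in $L^1$, rather than in $L^2$ as is usual. The damping in its equation then controls the total variation of the pressure, and the magnetic term enters only through the square root of the total dissipation. The estimate closes under \eqref{kappa} (Lemma \ref{Ldens}).

Next, the exponential factor of \cite{KS} is used as a weight in the estimate of $\w_x$ (Lemma \ref{Lw}). This replaces the $L^p$ theory in \cite{ZQQ,QYYZ} and removes the extra assumption on $u_0$. The upper bound on $\theta$ follows from the maximum principle (Lemma \ref{Ltheta}).

For the rates we work with the flux $\nu\bb_x+\w$, in which the layers of $\bb_x$ and $\w$ cancel. Effective fluxes are a familiar tool for this system; see \cite{YZ2,LL}. A corrector for $\bb$ and an integration of this flux in time allow us to avoid higher order estimates of the error.

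We now turn to the thickness of the layer, in the sense of Frid and Shelukhin \cite{FS}.

\begin{definition}
Let $\mathcal D_\mu=(\rho-\bar\rho,u-\bar u,\w-\bar\w,\bb-\bar\bb,\theta-\bar\theta)$. A function $\delta(\mu)$ with $\delta(\mu)\downarrow0$ as $\mu\downarrow0$ is a BL-thickness if
$$
\lim_{\mu\to0}\|\mathcal D_\mu\|_{L^\infty((\delta(\mu),1-\delta(\mu))\times(0,T))}=0,\qquad\liminf_{\mu\to0}\|\mathcal D_\mu\|_{L^\infty(Q_T)}>0 .
$$
\end{definition}

If $\bd^\pm\equiv0$, then $\cW=0$, and Theorem \ref{main} shows that there is no layer. In the other case we have the following result.

\begin{theorem}\label{layer}
Assume \eqref{kappa}, \eqref{data} and $(\bd^-,\bd^+)\not\equiv0$.

(i) A function $\delta(\mu)\downarrow0$ is a BL-thickness if and only if $\delta(\mu)/\sqrt\mu\to\infty$.

(ii) There are $c,C>0$ such that, for small $\mu$ and $1\leq r\leq\infty$,
$$
c\mu^{\frac1{2r}}\leq\|\w-\bar\w\|_{L^\infty(0,T;L^r)}\leq C\mu^{\frac1{2r}},\qquad c\sqrt\mu\leq\|\bb-\bar\bb\|_{L^\infty(Q_T)}\leq C\sqrt\mu .
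$$

(iii) If $\w_0=\bb_0=0$, then $\|\w-\bar\w-\cW\|_{L^2(Q_T)}\geq c\sqrt\mu$ for small $\mu$.
\end{theorem}

Thus \eqref{rate}, and \eqref{rateinf} with $m=\infty$, cannot be improved, even for smooth data. Section 2 contains the proof of Theorem \ref{main}, one subsection for each part, and Section 3 contains the proof of Theorem \ref{layer}.

\section{The proof of Theorem \ref{main}}

For fixed $\mu>0$, a unique local strong solution is given by the standard contraction argument (see \cite{Wang,ZQQ}). It can be continued as long as its $H^1$ norm stays bounded and $\rho,\theta$ stay away from zero. Part (i) therefore reduces to proving \eqref{uniform} a priori.

We use the mass coordinate $y=\int_0^x\rho\,dx'\in I=(0,L)$, where $L=\int_\Omega\rho_0dx$, and keep the same letters for the unknowns. With $v=1/\rho$ we have $x=X(y,t)=\int_0^yv\,dy'$, $X_t=u$ and $\int_Iv\,dy=1$. Put
\begin{gather*}
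\zeta=\frac{u_y}v,\quad\bxi=\frac{\w_y}v,\quad\bj=\frac{\bb_y}v,\quad \F=\nu\bj+\w,\quad P=p+\frac12|\bb|^2,\quad a=\frac\kappa v,\\
\mathcal Q=v\big(\lambda\zeta^2+\mu|\bxi|^2+\nu|\bj|^2\big),\qquad S=\mathcal Q-pu_y .
\end{gather*}
Then \eqref{mhd} becomes
\begin{equation}\label{lag}
\begin{gathered}
v_t=u_y,\qquad u_t=(\lambda\zeta-P)_y,\qquad \w_t=\mu\bxi_y+\bb_y,\\
(v\bb)_t=\F_y,\qquad\theta_t=(a\theta_y)_y+S .
\end{gathered}
\end{equation}
The third equation can also be written as
\begin{equation}\label{Lop}
\cL\w:=\w_t-\mu\Big(\frac{\w_y}v\Big)_y+\frac v\nu\w=\frac v\nu\F .
\end{equation}

We write $\|\cdot\|_r$ for the norm of $L^r(I)$, $\|\cdot\|=\|\cdot\|_2$, and $\|\cdot\|_{r_1,r_2}$ for the norm of $L^{r_1}(0,T;L^{r_2}(I))$. Integrals without limits are over $I$ or $I\times(0,T)$. The letters $c,C$ denote positive constants independent of $\mu$. The letter $\varphi=\varphi(t)$ denotes any nonnegative function whose $L^2(0,T)$ norm is bounded independently of $\mu$. Identities containing a mixed derivative are meant in the weak sense and are justified by the usual regularization.

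\subsection{A priori estimates independent of $\mu$}

Throughout this subsection \eqref{kappa} and \eqref{data} are assumed. The first lemma is classical \cite{KS,ZQQ}. It involves the function
$$
A=\int_0^yu_0\,dy'+\int_0^t(\lambda\zeta-P)\,ds,\qquad A_y=u,\quad A_t=\lambda\zeta-P .
$$

\begin{lemma}\label{Lenergy}
We have
$$
\sup_t\int\big(\theta+u^2+|\w|^2+v|\bb|^2\big)\leq C,\qquad |A|\leq C,\qquad v\geq c,\qquad\theta\geq\underline\theta,
$$
with a constant $\underline\theta>0$ independent of $\mu$.
\end{lemma}

\begin{proof}
Let $\boldsymbol\ell=\w^-+X(\w^+-\w^-)$ and $\mathcal E=\int\big(\theta+\frac12u^2+\frac12|\w-\boldsymbol\ell|^2+\frac12v|\bb|^2\big)$. Since $\w-\boldsymbol\ell$ vanishes on $\partial I$, \eqref{lag} gives
$$
\mathcal E'=(\w^+-\w^-)\cdot\int v\bb+\mu|\w^+-\w^-|^2-\int(\w-\boldsymbol\ell)\cdot\boldsymbol\ell_t\leq\varphi(1+\mathcal E),
$$
because $|\boldsymbol\ell_t|\leq\varphi+C|u|$. Hence $\mathcal E\leq C$.

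Next, $\frac d{dt}\int vA=-\int(u^2+vP)$ is bounded, and so is $\|A_y\|_1$. As $\int v=1$, it follows that $|A|\leq C$. Then $\lambda(\ln v)_t=A_t+P\geq A_t$ gives $v\geq c$. Finally,
\begin{equation}\label{Slow}
S\geq-\frac{vp^2}{4\lambda}\geq-C\theta^2,
\end{equation}
and comparison with a solution of $\vartheta'=-C\vartheta^2$ bounds $\theta$ from below.
\end{proof}

Fix the function $k$ in \eqref{kappa} that corresponds to the upper bound on $\rho$ just obtained. Put
$$
\eta(R)=\int_R^\infty\frac{ds}{s^2k(s)}\qquad(R\geq\underline\theta),
$$
so that $\eta(R)\to0$ as $R\to\infty$. The next lemma is the key step.

\begin{lemma}\label{Ldens}
We have $v\leq C$ and
\begin{equation}\label{dens}
\|\theta\|_{1,\infty}+\iint\mathcal Q\leq C,\qquad\iint_{\{\theta>R\}}\frac{\theta_y^2}{\theta^2}\leq C\eta(R)\quad(R\geq\underline\theta).
\end{equation}
\end{lemma}

\begin{proof}
Let $N=\iint vp^2$. Integrating the equation for $\theta$ and using Young's inequality, we get
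\begin{equation}\label{QN}
\iint\mathcal Q\leq C(1+N).
\end{equation}
Now multiply that equation by $\eta(\max\{\theta,R\})$. The primitive of this multiplier that vanishes at $0$ lies between $0$ and $\eta(R)\theta$. So Lemma \ref{Lenergy}, \eqref{kappa} and \eqref{Slow} give
\begin{equation}\label{renorm}
\iint_{\{\theta>R\}}\frac{\theta_y^2}{v\theta^2}\leq C\eta(R)+C\iint\eta(\max\{\theta,R\})\,vp^2 .
\end{equation}
Apply \eqref{renorm} at the level $\underline\theta$, and split the last integral at an arbitrary level $R\geq\underline\theta$. Since $vp^2\leq CR^2$ where $\theta\leq R$,
\begin{equation}\label{logtheta}
\iint\frac{\theta_y^2}{v\theta^2}\leq C\big(1+R^2+\eta(R)N\big).
\end{equation}

The function $Z=\lambda v_y/v-u$ satisfies $Z_t=P_y$, that is,
\begin{equation}\label{Z}
Z_t+\frac p\lambda Z=\frac{\gamma\theta_y}v-\frac{pu}\lambda+\bb\cdot\bb_y .
\end{equation}
Multiplying by $\operatorname{sgn}Z$ gives
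\begin{equation}\label{ZL1}
\|Z\|_{\infty,1}+\iint p|Z|\leq C\Theta,\qquad\Theta:=1+\iint\Big(\frac{|\theta_y|}v+p|u|+|\bb||\bb_y|\Big).
\end{equation}
We have $p_y=\gamma\theta_y/v-p(Z+u)/\lambda$ and $\min_Ip\leq\int vp\leq C$. Therefore
$$
N\leq C\|p\|_{1,\infty}\leq C\Theta .
$$
By the Cauchy--Schwarz inequality, Lemma \ref{Lenergy}, \eqref{QN} and \eqref{logtheta},
\begin{align*}
\iint\big(p|u|+|\bb||\bb_y|\big)&\leq N^{1/2}\Big(\iint\frac{u^2}v\Big)^{1/2}+\Big(\iint v|\bb|^2\Big)^{1/2}\Big(\iint v|\bj|^2\Big)^{1/2}\\
&\leq C(1+N)^{1/2},\\
\iint\frac{|\theta_y|}v&\leq CN^{1/2}\Big(\iint\frac{\theta_y^2}{v\theta^2}\Big)^{1/2}\leq C(1+R)N^{1/2}+C\eta(R)^{1/2}N .
\end{align*}
Choosing $R$ large, we conclude that $N\leq C$ and $\Theta\leq C$.

By \eqref{ZL1}, $\|(\ln v)_y\|_{\infty,1}\leq C$. At each time $v$ takes the value $1/L$, so $v\leq C$. Now \eqref{dens} follows from the bound on $\|p\|_{1,\infty}$, \eqref{QN} and \eqref{renorm}.
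\end{proof}

In particular $\|u\|_\infty+\|u_y\|+\|\bb_y\|\leq\varphi$. We shall often use
\begin{equation}\label{interp}
\mu^{1/2}\|\bxi\|_\infty^2\leq C\|\bxi\|^2+\mu\|\bxi_y\|^2 .
\end{equation}
It implies, for every $\epsilon\in(0,1)$,
\begin{equation}\label{bdry}
\varphi\|\bxi\|_\infty\leq\epsilon\mu\|\bxi_y\|^2+C\|\bxi\|^2+\epsilon^{-1}\mu^{-1/2}\varphi^2 .
\end{equation}

\begin{lemma}\label{Lw}
We have $\|\w_t\|_{2,2}\leq C$.
\end{lemma}

\begin{proof}
For a test function $\boldsymbol\phi$, the third equation in \eqref{lag} gives
\begin{equation}\label{weak}
\int\w_{yt}\cdot\boldsymbol\phi=\big[\w_t\cdot\boldsymbol\phi\big]_{y=0}^{y=L}-\int(\mu\bxi_y+\bb_y)\cdot\boldsymbol\phi_y ,
\end{equation}
where the boundary values of $\w_t$ are $(\w^\pm)'$. Let $E=e^{A/\lambda}$ and $\mathcal X=\int Ev|\bxi|^2$. Then $c\leq E\leq C$ and $E_y=Eu/\lambda$. Since $u_y-vA_t/\lambda=vP/\lambda\geq0$,
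$$
\mathcal X'=2\int E\bxi\cdot\w_{yt}-\frac1\lambda\int EvP|\bxi|^2\leq2\int E\bxi\cdot\w_{yt}.
$$
Taking $\boldsymbol\phi=E\bxi$ in \eqref{weak} and using \eqref{bdry}, we obtain
\begin{equation}\label{X}
\mathcal X'+c\mu\|\bxi_y\|^2\leq\varphi^2\big(\mathcal X+\mu^{-1/2}\big)-2\int(E\bxi)_y\cdot\bb_y .
\end{equation}
The last term is at most $\frac c2\mu\|\bxi_y\|^2+\varphi^2(\mathcal X+\mu^{-1})$. Gronwall's inequality gives $\mu\|\bxi_y\|_{2,2}\leq C$, and $\w_t=\mu\bxi_y+\bb_y$.
\end{proof}

\begin{lemma}\label{Lb}
We have
$$
\|(\w,\bb)\|_{\infty,\infty}+\|(\bb_y,\F)\|_{\infty,2}+\|(\bb_t,\F_y)\|_{2,2}+\|\bb_y\|_{4,\infty}\leq C .
$$
\end{lemma}

\begin{proof}
The maximum principle for \eqref{Lop} gives $\|\w(t)\|_\infty\leq C+C\int_0^t\|\F\|_\infty ds$. Also $\F_y=v\bb_t+u_y\bb$ and $\|\bb\|_\infty\leq C\|\bb_y\|$. Since $\nu\bb_y=v(\F-\w)$, it follows that
\begin{equation}\label{binf}
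\int_0^t\|\bb_y\|_\infty^2ds\leq C+C\int_0^t\|\F\|_{H^1}^2ds\leq C+C\int_0^t\big(\|\bb_t\|^2+\|u_y\|^2\|\bb_y\|^2\big)ds .
\end{equation}
Multiplying the fourth equation in \eqref{lag} by $\bb_t$, we find
$$
\frac d{dt}\int\Big(\frac\nu2v|\bj|^2+\w\cdot\bb_y\Big)+\int v|\bb_t|^2=\int\Big(\w_t\cdot\bb_y-u_y\bb\cdot\bb_t-\frac\nu2u_y|\bj|^2\Big).
$$
By Lemma \ref{Lw}, the right-hand side is at most
$$
\varphi^2+\epsilon\big(\|\bb_t\|^2+\|\bb_y\|_\infty^2\big)+C_\epsilon\|u_y\|^2\|\bb_y\|^2 .
$$
Integrate in time, use \eqref{binf} and $|\int\w\cdot\bb_y|\leq C\|\bb_y\|$, and take $\epsilon$ small. Gronwall's inequality then bounds $\|\bb_y\|_{\infty,2}$ and $\|\bb_t\|_{2,2}$. The bounds on $\F$, $\w$ and $\bb$ follow. The last bound comes from $\|\F\|_\infty^2\leq C\|\F\|\,\|\F\|_{H^1}$.
\end{proof}

\begin{lemma}\label{Ltheta}
We have $\theta\leq C$ and
\begin{gather*}
\|(v_y,u_y)\|_{\infty,2}+\|(u_t,\zeta_y,u_{yy})\|_{2,2}\leq C,\\
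\mu^{1/4}\|\bxi\|_{\infty,2}+\mu^{1/2}\|\bxi\|_{2,\infty}+\mu^{3/4}\|\bxi_y\|_{2,2}\leq C .
\end{gather*}
\end{lemma}

\begin{proof}
Let $M=\|\theta\|_{\infty,\infty}\geq\underline\theta$ and $D=1+\iint\theta_y^2/\theta$. By \eqref{dens},
\begin{equation}\label{DM}
D\leq C(1+R)+C\eta(R)M\qquad(R\geq\underline\theta).
\end{equation}
We shall show that $M\leq CD$.

Multiply \eqref{Z} by $Z$. Since $p\geq c\theta\geq c$ and $\iint\theta u^2\leq C$, we get
\begin{equation}\label{vy}
\|v_y\|_{\infty,2}^2+\iint\theta v_y^2\leq CD,\qquad\text{hence}\qquad\iint P_y^2\leq CMD .
\end{equation}
The momentum equation gives
$$
\frac12\frac d{dt}\int v\zeta^2+\lambda\int\zeta_y^2=\int(P_y+u\zeta)\zeta_y .
$$
As $\|u\|_\infty\leq\varphi$, and $\zeta$ vanishes somewhere at each time, we deduce
\begin{equation}\label{zeta}
\|\zeta\|_{\infty,2}^2+\|\zeta_y\|_{2,2}^2\leq CMD,\qquad\|\zeta\|_{2,\infty}^2\leq2\|\zeta\|_{2,2}\|\zeta_y\|_{2,2}\leq C(MD)^{1/2}.
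\end{equation}

Next we integrate by parts in the last term of \eqref{X}, using
\begin{equation}\label{byy}
\bb_{yy}=v_y\bj+\frac v\nu(\F_y-v\bxi).
\end{equation}
By Lemma \ref{Lb} and \eqref{vy}, that term is at most $\varphi\|\bxi\|_\infty+C\mathcal X+\varphi^2D$. So \eqref{bdry}, Gronwall's inequality and \eqref{interp} give
\begin{equation}\label{xi}
\|\bxi\|_{\infty,2}^2+\mu\|\bxi_y\|_{2,2}^2\leq C(\mu^{-1/2}+D),\qquad\mu\|\bxi\|_{2,\infty}^2\leq CD .
\end{equation}

By \eqref{dens}, $\|\theta\|_{2,\infty}^2\leq CM$. The maximum principle for $\theta$ now yields
\begin{align*}
M&\leq C+\|S\|_{1,\infty}\\
&\leq C+C\big(\|\zeta\|_{2,\infty}^2+\|\bj\|_{2,\infty}^2+\mu\|\bxi\|_{2,\infty}^2+\|\theta\|_{2,\infty}\|\zeta\|_{2,\infty}\big)\\
&\leq C\big(D+M^{1/2}D^{1/2}+M^{3/4}D^{1/4}\big).
\end{align*}
Thus $M\leq CD$. Taking $R$ large in \eqref{DM}, we obtain $M+D\leq C$. The other bounds follow from \eqref{vy}, \eqref{zeta}, \eqref{xi} and $u_{yy}=v_y\zeta+v\zeta_y$.
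\end{proof}

\begin{lemma}\label{Lthetay}
We have $\|\theta_y\|_{\infty,2}+\|(\theta_t,\theta_{yy})\|_{2,2}\leq C$.
\end{lemma}

\begin{proof}
Now $(v,\theta)$ stays in a compact subset of $(0,\infty)^2$, on which $a=a(v,\theta)$ is positive and $C^1$. Lemmas \ref{Lb} and \ref{Ltheta} give $\|S\|_{2,2}\leq C$. The heat flux $J=a\theta_y$ vanishes on $\partial I$ and satisfies
$$
J_t=(a\theta_t)_y+a_v(u_y\theta_y-v_y\theta_t),\qquad\theta_t=J_y+S .
$$
Hence
$$
\frac d{dt}\|J\|^2+c\|J_y\|^2\leq C\|S\|^2+C\|J\|_\infty\big(\|J\|+\|J_y\|+\|S\|\big).
$$
Since $\|J\|_\infty^2\leq2\|J\|\|J_y\|$, Gronwall's inequality bounds $\|J\|_{\infty,2}$ and $\|J_y\|_{2,2}$. Finally, $a\theta_{yy}=J_y-(a_vv_y+a_\theta\theta_y)\theta_y$.
\end{proof}

The last lemma adapts two estimates of \cite{ZQQ}.

\begin{lemma}\label{Lbv}
With $\varpi=y(L-y)$, we have $\|\w_y\|_{\infty,1}+\|\sqrt\varpi\,\w_y\|_{\infty,2}\leq C$.
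\end{lemma}

\begin{proof}
Integrate the term $\bb_y\cdot\boldsymbol\phi_y$ in \eqref{weak} by parts and use \eqref{byy}. The choice $\boldsymbol\phi=\bxi/\sqrt{\epsilon^2+|\bxi|^2}$ makes $\bxi_y\cdot\boldsymbol\phi_y\geq0$, and letting $\epsilon\to0$ gives
$$
\frac d{dt}\|\w_y\|_1\leq\varphi+C\|\w_y\|_1 .
$$
The choice $\boldsymbol\phi=\varpi\bxi$ gives
$$
\frac d{dt}\int\varpi v|\bxi|^2\leq C(1+\|u_y\|_\infty)\int\varpi v|\bxi|^2+C\mu\|\bxi\|\|\bxi_y\|+\varphi^2 .
$$
By Lemma \ref{Ltheta}, $\|u_y\|_\infty$ and $\mu\|\bxi\|\|\bxi_y\|$ are bounded in $L^1(0,T)$. Gronwall's inequality finishes the proof.
\end{proof}

To return to the variable $x$, note that $\partial_x=v^{-1}\partial_y$, that the Eulerian time derivative is $\partial_t-u\partial_x$, and that $\varpi$ is comparable to $\omega$. Also $|u|\leq\omega\|u_x\|_{L^\infty}$ and $\nu\bb_{xx}=\F_x-\w_x$. The lemmas above therefore give \eqref{uniform}, and part (i) is proved.

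\subsection{Proof of Theorem \ref{main}(ii)}

The functions $v,u,\bb,\theta$ are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$, hence in the H\"older space $C^{1/2,1/4}$. The function $\w$ is bounded in $L^\infty(0,T;W^{1,1})\cap H^1(0,T;L^2)$. So along a sequence $\mu\to0$ they converge, in the senses stated, to limits $\bar v,\bar u,\bar\bb,\bar\theta,\bar\w$.

By interpolation with the bounds on second derivatives, $u_y$ and $\theta_y$ converge strongly in $L^2$. So does $\bb_y$: it converges in $L^2$ away from $\partial I$ and is bounded in $L^4$. Moreover $\mu\bxi_y\to0$ in $L^2$ and $\mu|\bxi|^2\to0$ in $L^1$. Hence the limit solves \eqref{lag} with $\mu=0$.

The limit inherits the bounds $\bar v\in L^\infty(0,T;H^1)$ and $\bar\F\in L^2(0,T;H^1)$. Solving the ordinary differential equation
$$
\bar\w_t=\bar\bb_y=\bar v(\bar\F-\bar\w)/\nu,\qquad\bar\w(\cdot,0)\in H^1,
$$
we find $\bar\w\in L^\infty(0,T;H^1)$, and then $\bar\bb_y\in L^2(0,T;H^1)$. Thus the limit belongs to $\mathbb F$, a class that is preserved by the change of variables.

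The next subsection proves \eqref{rate} for an arbitrary solution of the limit problem in $\mathbb F$. This gives uniqueness and the convergence of the whole family.

\subsection{Proof of Theorem \ref{main}(iii)}

Fix a solution of the limit problem in $\mathbb F$ and write it in its own mass coordinate. Constants may depend on this solution. A bar marks the quantities associated with it, and $\tilde f=f-\bar f$. Put $\ve=\sqrt\mu$. Since $\bar\w_t=\bar\bb_y\in L^2(0,T;H^1)$, we have $\bd^\pm\in H^1(0,T)$, and $\bd^\pm(0)=0$ by \eqref{data}.

We need a linear estimate of classical type (compare \cite[Chapter III]{LSU}). We include a proof, by Nash's method \cite{Nash}, because the constant must stay bounded on long intervals.

\begin{lemma}\label{Llin}
Let $I'$ be a bounded interval of length at least $1/K$, and take all norms over $I'\times(0,T)$. Let $1/K\leq d\leq K$ and $\|V\|_{\infty,2}\leq K$. Suppose that $U\in L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ is a weak solution of
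$$
U_t=(dU_y+VU+f)_y+g_1+g_2,\qquad U(\cdot,0)=0,
$$
with either $U=0$ or $dU_y+VU+f=0$ on $\partial I'$. Then
$$
\|U\|_{\infty,\infty}\leq C(K,T)\big(\|f\|_{6,2}+\|g_1\|_{2,2}+\|g_2\|_{4,1}\big).
$$
\end{lemma}

\begin{proof}
First let $V=0$ and fix $t$. Let $\phi$ solve $\phi_s+(d\phi_y)_y=0$ for $s<t$, with the corresponding homogeneous boundary condition and $\|\phi(t)\|_1\leq1$. Then $\|\phi(s)\|_1\leq1$. The energy identity and Nash's inequality $\|\phi\|^6\leq C\|\phi\|_{H^1}^2\|\phi\|_1^4$ give
$$
\|\phi(t-l)\|^2+\int_0^{t-l}\|\phi_y\|^2ds\leq Cl^{-1/2}.
$$
On the time interval $(t-2l,t-l)$, H\"older's inequality and $\|\phi\|_\infty^2\leq C\|\phi\|\|\phi\|_{H^1}$ therefore give
$$
\|\phi_y\|_{6/5,2}\leq Cl^{1/12},\qquad\|\phi\|_{2,2}+\|\phi\|_{4/3,\infty}\leq Cl^{1/4}.
$$
These bounds are summable over dyadic $l$. Since
$$
\int U(t)\phi(t)=\int_0^t\!\!\int\big((g_1+g_2)\phi-f\phi_y\big),
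$$
the estimate follows, with the norms on the right taken over $(0,t)$.

In general, the term $VU$ adds at most $C\|U\|_{L^6(0,t;L^\infty)}$ to the bound for $\|U(t)\|_\infty$. Hence Picard iteration converges to a bounded solution, and Gronwall's inequality gives the estimate for it. By the usual $L^2$ uniqueness argument, this solution is $U$.
\end{proof}

\begin{lemma}\label{Lreg}
We have $t\|(\bar u_y,\bar\bb_y,\bar\theta_y)(t)\|_\infty\leq C$. If $(\rho_0,\w_0)\in W^{1,m}$ with $2\leq m\leq\infty$, then $\|(\bar v_y,\bar\w_y)\|_{\infty,m}\leq C$.
\end{lemma}

\begin{proof}
Each component $\bar U$ of $(\bar u,\bar\bb,\bar\theta)$ solves an equation $\bar U_t=d\bar U_{yy}+V\bar U_y+f$, with $d$ and $V$ as in Lemma \ref{Llin}. The source $f$ is $-\bar P_y$, $(\bar\w_y-\bar u_y\bar\bb)/\bar v$ and $\bar S$, respectively. So $U=t\bar U_y$ solves
$$
U_t=(dU_y+VU+tf)_y+\bar U_y .
$$
The boundary condition is zero flux for $\bar u$ and $\bar\bb$, and $U=0$ for $\bar\theta$. In the first two cases $f\in L^\infty(0,T;L^2)$, and Lemma \ref{Llin} applies. It follows that $t\bar S\in L^\infty(0,T;L^2)$, so the lemma applies to $\bar\theta$ as well.

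For the limit solution, the right-hand side of \eqref{Z} lies in $L^1(0,T;L^\infty)$. This bounds $\|\bar v_y\|_{\infty,m}$. From $\bar\w_t=\bar v(\bar\F-\bar\w)/\nu$ and $\bar\F_y=(\bar v\bar\bb)_t$ we get
$$
\Big(\bar\w_y-\frac{\bar v^2\bar\bb}\nu\Big)_t+\frac{\bar v}\nu\bar\w_y=\bar v_y\bar\bj-\frac{\bar v\bar u_y\bar\bb}\nu\in L^1(0,T;L^m).
$$
Gronwall's inequality bounds $\|\bar\w_y\|_{\infty,m}$.
\end{proof}

The rest of the proof has five steps.

\medskip\noindent{\bf Step 1. The correctors.}
For $i\leq2$ we have $|\partial_z^i\erfc(z/2\sqrt\tau)|\leq C\tau^{-i/2}e^{-z^2/8\tau}$. Hence \eqref{prandtl} and \eqref{formula} give
\begin{equation}\label{profile}
\begin{gathered}
|\W^\pm|+z|\W^\pm_z|+z^2|\W^\pm_t|\leq Ce^{-cz^2},\\
|\W_z^\pm|\leq\psi(t)e^{-cz^2},\qquad\int_0^\infty|\W_t^\pm|dz\leq\psi(t),
\end{gathered}
\end{equation}
where $\psi(t)=C+C\sum_\pm\int_0^t(t-s)^{-1/2}|(e^{\Lambda_\pm}\bd^\pm)'|ds$. By Young's convolution inequality, $\psi\in L^6(0,T)$.

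Let $y_-=y$, $y_+=L-y$, $v_\pm=1/\bar\rho_\pm$ and $\B^\pm=\W^\pm(y_\pm/\ve,t)$. Let $\bi$ be affine in $y$, equal to $\B^+$ at $y=0$ and to $\B^-$ at $y=L$. By \eqref{profile}, $|\bi|+|\bi_y|+|\bi_t|\leq C\ve$. Define
$$
\B=\B^-+\B^+-\bi,\qquad\mathbf c(t)=\int\bar v\B,\qquad\bbeta=-\frac1\nu\int_0^y\bar v(\B-\mathbf c)\,dy' .
$$
Then $\bbeta$ vanishes on $\partial I$, and
\begin{equation}\label{beta}
|\B|\leq C,\qquad\|\B\|_1+|\mathbf c|+\|\bbeta\|_\infty+\|\bbeta_y\|_1\leq C\ve,\qquad\|\bbeta_t\|_\infty\leq\ve\varphi .
\end{equation}
The remainders
$$
\br=\tilde\w-\B,\qquad\bh=\tilde\bb-\bbeta
$$
vanish on $\partial I$ and at $t=0$.

We now list the error equations. First,
\begin{equation}\label{eu}
\tilde v_t=\tilde u_y,\qquad\tilde u_t=\Big(\frac\lambda v\tilde u_y+f_u\Big)_y,\qquad f_u=-\frac{\lambda\tilde v\bar\zeta}v-\tilde P .
\end{equation}
The choice of $\bbeta$ removes the layer from the magnetic flux:
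\begin{equation}\label{eF}
\tilde\F=\frac\nu v\bh_y+\mathbf f_b,\qquad\mathbf f_b=\br+\frac{\tilde v(\B-\nu\bar\bj)+\bar v\mathbf c}v .
\end{equation}
Consequently,
\begin{equation}\label{eb}
(v\bh)_t=\Big(\frac\nu v\bh_y+\mathbf f_b\Big)_y+\mathbf g_b,\qquad\mathbf g_b=-u_y\bbeta-v\bbeta_t-\tilde u_y\bar\bb-\tilde v\bar\bb_t .
\end{equation}
From \eqref{Lop} and \eqref{prandtl},
\begin{equation}\label{ew}
\cL\br=\frac v\nu\tilde\F+\ve\,\partial_y\mathbf f_w+\mathbf g_w,
\end{equation}
where
\begin{align*}
\mathbf f_w&=\frac\ve v(\bar\w_y-\bi_y)-\sum_\pm\Big(\frac1{v_\pm}-\frac1v\Big)\ve\B_y^\pm,\\
\mathbf g_w&=\tilde v\bar\bj+\bi_t+\frac v\nu\bi-\sum_\pm\frac{v-v_\pm}\nu\B^\pm .
\end{align*}
Lemma \ref{Lreg} gives $|v-v_\pm|\leq|\tilde v|+Cy_\pm^{1-1/m}$. With $G=\sum_\pm e^{-cy_\pm^2/\mu}$, we therefore have
\begin{equation}\label{fw}
\begin{split}
|\mathbf f_w|&\leq C\ve(1+|\bar\w_y|)+C\psi(t)\big(|\tilde v|+\ve^{1-1/m}G\big),\\
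|\mathbf g_w|&\leq C\ve+C(1+|\bar\bj|)|\tilde v|+C\ve^{1-1/m}G .
\end{split}
\end{equation}

For the temperature we use the identity $v\zeta^2-\bar v\bar\zeta^2=\tilde u_y(\zeta+\bar\zeta)-\tilde v\zeta\bar\zeta$ and its analogue for $\bj$. They give
\begin{equation}\label{et}
\tilde\theta_t=(a\tilde\theta_y+\tilde a\bar\theta_y)_y+S_1+S_2,
\end{equation}
where
\begin{align*}
S_1&=\Sigma\tilde u_y+\bGa\cdot\tilde\bb_y,\qquad\Sigma=\lambda(\zeta+\bar\zeta)-p,\qquad\bGa=\F+\bar\F-2\bar\w,\\
S_2&=\mu v|\bxi|^2-\tilde\bb_y\cdot(\br+\B)-\tilde v(\lambda\zeta\bar\zeta+\nu\bj\cdot\bar\bj)-\tilde p\,\bar u_y .
\end{align*}
Here $\tilde a=a_1\tilde v+a_2\tilde\theta$ with $a_1,a_2$ bounded. The functions $\Sigma$ and $\bGa$ are bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$.

\medskip\noindent{\bf Step 2. The $L^2$ estimate.}
Let $\mathbb H(t)=\|(\tilde v,\tilde u,\bh,\br,\tilde\theta)\|^2+\mu$. Use \eqref{beta}, the estimate \eqref{fw} with $m=2$, and $\|G\|\leq C\ve^{1/2}$. We find
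\begin{gather*}
\|(f_u,\mathbf f_b,\mathbf f_w,\mathbf g_w,\tilde a\bar\theta_y)\|\leq\varphi\,\mathbb H^{1/2},\qquad\|\mathbf g_b\|_1\leq\varphi\,\mathbb H^{1/2}+C\|\tilde u_y\|,\\
\|S_1\|_1\leq C\big(\|\tilde u_y\|+\|\bh_y\|\big)+\ve\varphi .
\end{gather*}
Since $\mu\|\bxi\|^2\leq C\ve$, we also have
\begin{equation}\label{S2}
\|S_2\|_1\leq C\big(1+\|(\bb_y,\bar\bb_y,\bar u_y)\|_\infty\big)\mathbb H^{1/2},
\end{equation}
and the factor in front of $\mathbb H^{1/2}$ is bounded in $L^4(0,T)$.

Test \eqref{eu}, \eqref{eb}, \eqref{ew} and \eqref{et} with the corresponding unknowns. In \eqref{ew} use \eqref{eF}, and absorb $\ve\int\mathbf f_w\cdot\br_y$ into the dissipation $\mu\int|\br_y|^2/v$. For the $L^1$ sources use $H^1\subset L^\infty$. The result is
\begin{align*}
\frac d{dt}\|\tilde u\|^2+c\|\tilde u_y\|^2&\leq\varphi^2\mathbb H,\\
\frac d{dt}\|(\tilde v,\sqrt v\,\bh)\|^2+c\|\bh_y\|^2&\leq\varphi^2\mathbb H+C\|\tilde u_y\|^2,\\
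\frac d{dt}\|(\br,\tilde\theta)\|^2+c\|\tilde\theta_y\|^2&\leq\varphi^2\mathbb H+C\|(\tilde u_y,\bh_y)\|^2 .
\end{align*}
Add these inequalities with weights $K^2,K,1$, where $K$ is large. Gronwall's inequality and \eqref{eF} give
\begin{equation}\label{L2}
\|(\tilde v,\tilde u,\tilde\bb,\br,\tilde\theta)\|_{\infty,2}+\|(\tilde u_y,\bh_y,\tilde\theta_y,\tilde\F)\|_{2,2}\leq C\ve .
\end{equation}

\medskip\noindent{\bf Step 3. Uniform estimates for $\tilde v,\tilde u,\tilde\bb,\tilde\theta$.}
We have $\tilde A_y=\tilde u$ and $\tilde A=\int_0^t(\lambda\tilde\zeta-\tilde P)ds$, so \eqref{L2} gives $|\tilde A|\leq C\ve$. It also gives $\|(\tilde\theta,\tilde\bb)\|_{2,\infty}\leq C\ve$. Now
$$
\lambda(\ln v-\ln\bar v)=\tilde A+\int_0^t\tilde P\,ds,\qquad|\tilde P|\leq C\big(|\tilde v|+|\tilde\theta|+|\tilde\bb|\big),
$$
and Gronwall's inequality yields $|\tilde v|\leq C\ve$. Consequently
$$
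\|(f_u,\mathbf f_b)\|_{\infty,2}+\|\mathbf g_b\|_{2,2}\leq C\ve .
$$
Apply Lemma \ref{Llin} to $\tilde u$, and to the components of $v\bh$ with $d=\nu/v^2$ and $V=-\nu v_y/v^3$. This gives $|\tilde u|+|\tilde\bb|\leq C\ve$.

For $\tilde\theta$ we write $S_1=(\Sigma\tilde u+\bGa\cdot\tilde\bb)_y+g_1$ and apply Lemma \ref{Llin} with
$$
V=a_2\bar\theta_y,\quad f=a_1\tilde v\bar\theta_y+\Sigma\tilde u+\bGa\cdot\tilde\bb,\quad g_1=-\Sigma_y\tilde u-\bGa_y\cdot\tilde\bb,\quad g_2=S_2 .
$$
The zero flux condition holds because $\tilde u$ and $\tilde\bb$ vanish on $\partial I$. By the bounds just proved and \eqref{S2}, the three norms in the lemma are at most $C\ve$. Altogether,
\begin{equation}\label{Linf}
\|(\tilde v,\tilde u,\tilde\bb,\tilde\theta)\|_{\infty,\infty}\leq C\ve .
\end{equation}

\medskip\noindent{\bf Step 4. The uniform estimate for $\br$.}
We claim that
\begin{equation}\label{rinf}
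\|\br\|_{\infty,\infty}\leq C\ve^{1-1/m}.
\end{equation}
The term $\tilde\F$ in \eqref{ew} is known to be $O(\ve)$ only in $L^2$, so we integrate it in time. Let $\bPsi=\int_0^t\tilde\F\,ds$. Then $\bPsi_y=v\bb-\bar v\bar\bb$, and \eqref{L2} gives $\|\bPsi(t)\|_{H^1}\leq C\ve$. The function $\mathbf R=\br-v\bPsi/\nu$ satisfies $\cL\mathbf R=\ve\partial_y\mathbf f+\mathbf g$, where
$$
\mathbf f=\mathbf f_w+\frac{\ve(v\bPsi)_y}{\nu v},\qquad\mathbf g=\mathbf g_w-\Big(\frac{u_y}\nu+\frac{v^2}{\nu^2}\Big)\bPsi .
$$

Write $\mathbf R=\mathbf R_1+\mathbf R_2$, where $\cL\mathbf R_2=\ve\partial_y\mathbf f$ with zero initial and boundary values. Then $\cL\mathbf R_1=\mathbf g$, and $\mathbf R_1$ has zero initial value and boundary values of size $O(\ve)$. By the maximum principle, \eqref{fw} and \eqref{Linf},
$$
|\mathbf R_1|\leq C\ve+\|\mathbf g\|_{1,\infty}\leq C\ve^{1-1/m}.
$$

In the variable $z=y/\ve\in(0,L/\ve)$, a component $U$ of $\mathbf R_2$ solves
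$$
U_t=(U_z/v+f)_z-vU/\nu,
$$
where $f$ is the corresponding component of $\mathbf f$. Fix $z_0$ and put $\chi=e^{-|z-z_0|}$. In the rest of this step, norms are taken with respect to $dz$. The energy estimate with weight $\chi^2$ gives
$$
\|\chi U\|_{\infty,2}+\|\chi U_z\|_{2,2}\leq C\|\chi f\|_{2,2}.
$$
Moreover,
$$
(\chi U)_t=\Big(\frac{(\chi U)_z}v-\frac{\chi_zU}v+\chi f\Big)_z-\chi_z\Big(\frac{U_z}v+f\Big)-\frac v\nu\chi U .
$$
Lemma \ref{Llin}, with $V=0$, now gives $|U(z_0,t)|\leq C\|\chi f\|_{6,2}$.

By H\"older's inequality and Lemma \ref{Lreg}, $\|\chi\ve\bar\w_y\|\leq C\ve^{1-1/m}$. Also $\|\chi\ve(v\bPsi)_y\|\leq C\ve^{3/2}$. Together with \eqref{fw}, \eqref{Linf} and $\psi\in L^6$, this shows that $\|\chi f\|_{6,2}\leq C\ve^{1-1/m}$, uniformly in $z_0$. This proves \eqref{rinf}.

\medskip\noindent{\bf Step 5. Return to Eulerian coordinates.}
Let $Y(\cdot,t)$ and $\bar Y(\cdot,t)$ be the inverses of $X(\cdot,t)$ and $\bar X(\cdot,t)$. Since
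$$
X-\bar X=\int_0^t\tilde u\,ds=\int_0^y\tilde v\,dy'=-\int_y^L\tilde v\,dy',
$$
estimate \eqref{Linf} gives
\begin{equation}\label{Y}
|Y-\bar Y|\leq C\ve\min\{t,\omega(x)\}.
\end{equation}
The Eulerian error of a quantity $f$ is $\tilde f(Y)+\big(\bar f(Y)-\bar f(\bar Y)\big)$. The second term is at most the integral of $|\bar f_y|$ over $\{|y-\bar Y|\leq C\ve t\}$. Hence its norm is at most $C\ve\|\bar f_y\|$ in $L^2(\Omega)$, and at most $C(\ve t)^{1-1/r}\|\bar f_y\|_r$ in $L^\infty(\Omega)$.

By Lemma \ref{Lreg}, we may apply the $L^\infty$ bound with $r=\infty$ to $u,\bb,\theta$, and with $r=m$ to $v,\w$. We apply the $L^2$ bound to $v,\w$, and to $\zeta=u_x$, $\theta_y/v=\theta_x$ and $\F=\nu\bb_x+\w$, whose limits lie in $L^2(0,T;H^1)$.

It remains to compare $\B(Y,t)$ with $\cW$. By \eqref{Y} and Lemma \ref{Lreg}, $|Y-\bar\rho_-x|\leq Cx(\ve+x^{1-1/m})$. Both $Y$ and $\bar\rho_-x$ are comparable to $x$. So the bound on $z|\W^-_z|$ in \eqref{profile} gives
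$$
\big|\W^-(Y/\ve,t)-\W^-(\bar\rho_-x/\ve,t)\big|\leq C\ve^{1-1/m}e^{-cx^2/\mu}.
$$
For $m=2$ the right-hand side is $O(\ve)$ in $L^2(\Omega)$. The other wall is treated in the same way. Thus \eqref{L2}, \eqref{Linf} and \eqref{rinf} imply \eqref{rate} and \eqref{rateinf}, and Theorem \ref{main} is proved.\qed

\section{Proof of Theorem \ref{layer}}

We work in Eulerian coordinates and again write $\ve=\sqrt\mu$. By symmetry we may assume that $\bd^-(t_0)\neq0$ for some $t_0\in(0,T)$. Put $\mathbf V(z,t)=\W^-(\bar\rho_-(t)z,t)$. By \eqref{rateinf} with $m=2$ and \eqref{profile},
\begin{equation}\label{inner}
(\w-\bar\w)(\ve z,t)\to\mathbf V(z,t)\quad\text{as }\mu\to0,
\end{equation}
uniformly for $t\in[0,T]$ and bounded $z\geq0$.

\medskip\noindent{\bf Proof of (i).}
Since $(\w-\bar\w)(0,t_0)=\bd^-(t_0)$, the second condition in the definition always holds. By \eqref{rate}, \eqref{rateinf} and \eqref{profile},
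$$
|\mathcal D_\mu(x,t)|\leq C\mu^{1/4}+Ce^{-c\,\omega(x)^2/\mu}.
$$
So the first condition holds if $\delta/\ve\to\infty$.

Conversely, suppose that $\delta\leq K\ve$ along a sequence. The function $\erfc$ is bounded in the sector $|\arg z|<\pi/4$, so \eqref{formula} shows that $\mathbf V(\cdot,t_0)$ is real analytic on $(0,\infty)$. It is continuous at $0$, and $\mathbf V(0,t_0)\neq0$. Hence $\mathbf V(z_0,t_0)\neq0$ for some $z_0>K$. By \eqref{inner}, the first condition fails at the points $(\ve z_0,t_0)$.

\medskip\noindent{\bf Proof of (ii).}
We have $\|\cW\|_{L^r}\leq C\ve^{1/r}$. The remainder $\w-\bar\w-\cW$ is $O(\ve)$ in $L^2$ and $O(\ve^{1/2})$ in $L^\infty$. This gives the upper bound for $\w-\bar\w$. By \eqref{inner}, $|(\w-\bar\w)(x,t_0)|\geq c$ for $0\leq x\leq c\ve$, which gives the lower bound.

For the magnetic field, the upper bound is part of \eqref{rate}. The same estimate shows that
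\begin{equation}\label{Phi}
\Phi_\mu(x,t)=\frac1\ve\Big(\nu(\bb-\bar\bb)+\int_0^x\cW\,dx'\Big)\quad\text{is bounded in }L^2(0,T;H^1(\Omega)).
\end{equation}
Since $\Phi_\mu(0,t)=0$, we have $\Phi_\mu(\ve z,\cdot)\to0$ in $L^2(0,T)$ for each fixed $z$. That is,
$$
\frac\nu\ve(\bb-\bar\bb)(\ve z,\cdot)\to-\int_0^z\mathbf V(z',\cdot)\,dz'\quad\text{in }L^2(0,T).
$$
The limit is nonzero for small $z>0$, and the lower bound follows.

\medskip\noindent{\bf Proof of (iii).}
The energy identity for $(\bar\w,\bar\bb)$ and Gronwall's inequality give $\bar\w=\bar\bb=0$. Suppose that $\|\w-\cW\|_{L^2(Q_T)}=o(\ve)$ along a sequence. Then $\w/\ve\to0$ in $L^2(\Omega'\times(0,T))$ for every $\Omega'\Subset\Omega$. By \eqref{rate} we may also assume that $\bb/\ve$ converges weakly-$*$ in $L^\infty(Q_T)$ to some $\bb^1$.

Divide the third and fourth equations in \eqref{mhd} by $\ve$ and pass to the limit. In the sense of distributions we get
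$$
\bb^1_x=0,\qquad\bb^1_t+(\bar u\bb^1)_x=0,\qquad\bb^1|_{t=0}=0 .
$$
Thus $\bb^1$ depends only on $t$. Testing with $\phi\in C_c^\infty(\Omega)$, $\int_\Omega\phi\,dx=1$, gives
$$
\bb^1(t)=\int_0^t\bb^1(s)\int_\Omega\bar u\phi'\,dx\,ds,
$$
so $\bb^1=0$.

It follows that $\Phi_\mu$ converges weakly to $\int_0^\infty\mathbf V(z,t)\,dz$, which does not depend on $x$. By \eqref{Phi} the limit vanishes at $x=0$, hence identically. In view of \eqref{formula}, this says that
$$
\int_0^t\sqrt{\tau_-(t)-\tau_-(s)}\,\big(e^{\Lambda_-}\bd^-\big)'(s)\,ds=0\qquad(0\leq t\leq T).
$$
In the variable $\tau_-$ this is a Riemann--Liouville integral of order $3/2$, which is injective. Hence $\bd^-\equiv0$, a contradiction. The proof is complete.\qed

\end{document}
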